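# Integrable Vector Evolution Equations on a Sphere with Any Number of Scalar Products

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider vector evolution equations whose coefficients depend on arbitrarily many scalar products. We prove that an equation of any order on the sphere, with unit leading coefficient and conservation laws of unbounded rank, is point equivalent to an equation with at most two scalar products. In the third order this gives a complete classification, with exactly four anisotropic equations. A Lax representation and an infinite series of conservation laws are given for each of them.

## 1 Introduction

This paper concerns the classification of integrable vector evolution equations that involve several scalar products. The best known example is the higher Landau–Lifshitz equation
$$
\boldsymbol u_t=\Big(\boldsymbol u_{xx}+\tfrac32(\boldsymbol u_x,\boldsymbol u_x)\boldsymbol u\Big)_x+\tfrac32\langle\boldsymbol u,\boldsymbol u\rangle\boldsymbol u_x,\qquad(\boldsymbol u,\boldsymbol u)=1,\tag{1}
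$$
where $(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$ are two scalar products. Its Lax pair was found by Golubchik and Sokolov [3]. It belongs to the class
$$
\boldsymbol u_t=M\boldsymbol u,\qquad M=D^r+f_{r-1}D^{r-1}+\dots+f_0,\qquad r\geqslant2.\tag{2}
$$
Here $D$ is the total $x$-derivative, also denoted by a prime. The $f_i$ are scalar functions of finitely many of the variables
$$
u^\alpha_{[i,j]}=(\boldsymbol u_i,\boldsymbol u_j)_\alpha,\qquad\boldsymbol u_i=D^i\boldsymbol u,\qquad\alpha=1,\dots,m.\tag{3}
$$
An equation is *isotropic* if it involves one scalar product only. On the sphere $(\boldsymbol u,\boldsymbol u)_1=1$, the constraint determines $f_0$.

The symmetry approach [13] was adapted to vector equations in [4, 2]. Meshkov and Sokolov [2] classified the isotropic third order equations on the sphere. Meshkov and Balakhnev [1] treated $m=2$ by computer algebra and obtained eleven equations. They supported integrability by Bäcklund transformations and conserved densities up to the fifth order, and they left Lax representations open. Differential substitutions and hyperbolic equations associated with these lists were found in [8, 9]. In $\mathbb R^n$, classifications are available under additional restrictions [5, 6, 7, 10, 11]. More than two scalar products are allowed in the general setting of [1], but we know of no classification for $m\geqslant3$.

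Here $m$ is arbitrary. As in [1, 2], the dimension is arbitrary too, so the variables (3) with $i\leqslant j$ are independent. We work locally and over $\mathbb C$. Let $\mathcal F$ be the field of functions of finitely many variables (3) that are meromorphic in a fixed domain. The domain is shrunk when a square root is needed.

The quantities $a^\alpha_j=u^\alpha_{[j,j]}$ and their $x$-derivatives form another system of independent variables. Indeed, $u^\alpha_{[i,j]}$ is a linear combination of the $D^{i+j-2l}a_l^\alpha$ with $2l\leqslant i+j$. On the sphere, $a_0^1=1$ is omitted. We use the following terms.

- The *depth* of $f\in\mathcal F$ is the largest $j$ such that $f$ depends on some $D^ka_j^\alpha$.
- The *rank* of a density $h\in\mathcal F$ is the largest $N$ such that $\delta h/\delta a_N^\alpha\ne0$ for some $\alpha$. Equivalently, $\boldsymbol u_{2N}$ is the highest vector occurring in $\delta h/\delta\boldsymbol u$.
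- Equation (2) is *integrable* if it has conserved densities ($D_th\in D\mathcal F$) of arbitrarily large rank.

The results are stated in Section 2. The reduction to two scalar products and the completeness of the list are proved in Section 3. Section 4 contains the Lax representations and proves that the listed equations are integrable.

## 2 Classification results

Let $W$ be the linear span of the $m$ scalar products. Any basis of $W$ may be used in (3), cf. [12]. For $0\neq(\cdot,\cdot)_*\in W$, the point transformation
$$
\boldsymbol u=\lambda\boldsymbol v,\qquad\lambda^2=(\boldsymbol u,\boldsymbol u)_*\tag{4}
$$
carries an equation (2) on the sphere into an equation of the same form on the sphere $(\boldsymbol v,\boldsymbol v)_*=1$. We call it a *change of sphere*. For $r=3$ it acts by
$$
f_2\to f_2+3\lambda'/\lambda,\qquad f_1\to f_1+2f_2\lambda'/\lambda+3\lambda''/\lambda.\tag{5}
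$$
Equations are *equivalent* if they are related by changes of basis in $W$, changes of sphere, Galilean transformations and scalings of $x,t$.

**Theorem 1.** *Let $m$, $r$ and the differential orders of the $f_i$ be arbitrary.*

*(i) An integrable equation (2) on the sphere has odd order. After a change of sphere it involves at most two scalar products, including the one that defines the new sphere.*

*(ii) Let (2) be an integrable equation in $\mathbb R^n$ such that $f_0=0$, or $f_{r-1}=0$, or the right-hand side is a total $x$-derivative. Then $r$ is odd, and in a suitable basis of $W$ the equation involves at most two scalar products.*

When there are two products, we write $u_{[i,j]}=(\boldsymbol u_i,\boldsymbol u_j)$ and $\tilde u_{[i,j]}=\langle\boldsymbol u_i,\boldsymbol u_j\rangle$. The sphere is $u_{[0,0]}=1$.

**Theorem 2.** *Let $m$ be arbitrary, let $r=3$, and let $f_1,f_2$ depend on the variables (3) with $i,j\leqslant2$. An equation on the sphere that is not equivalent to an isotropic one is integrable if and only if it is equivalent to one of the equations*
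$$
\boldsymbol u_t=\boldsymbol u_3+\frac32\big(u_{[1,1]}+\tilde u_{[0,0]}\big)\boldsymbol u_1+3u_{[1,2]}\boldsymbol u,\tag{6}
$$
$$
\boldsymbol u_t=\boldsymbol u_3-3\frac{u_{[1,2]}}{u_{[1,1]}}\boldsymbol u_2+\frac32\left(\frac{u_{[2,2]}+\tilde u_{[1,1]}}{u_{[1,1]}}+\frac{u_{[1,2]}^2}{u_{[1,1]}^2}\right)\boldsymbol u_1,\tag{7}
$$
$$
\boldsymbol u_t=\boldsymbol u_3-3\frac{u_{[1,2]}}{u_{[1,1]}}\boldsymbol u_2+\frac32\left(\frac{u_{[2,2]}+\tilde u_{[1,1]}-q_x^2}{u_{[1,1]}}+\frac{u_{[1,2]}^2}{u_{[1,1]}^2}\right)\boldsymbol u_1,\tag{8}
$$
$$
\boldsymbol u_t=\boldsymbol u_3+\frac32\left(\tilde u_{[2,2]}+\frac{\sigma_x^2-(\tilde u_{[0,2]}+1)^2}{\tilde u_{[0,0]}}-u_{[1,1]}\right)\boldsymbol u_1+3u_{[1,2]}\boldsymbol u,\tag{9}
$$
*where $q^2=u_{[1,1]}+\tilde u_{[0,0]}$ and $\sigma^2=\tilde u_{[0,1]}^2+\tilde u_{[0,0]}(1-\tilde u_{[1,1]})$. These equations are pairwise inequivalent, and none is equivalent to an isotropic equation.*

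**Theorem 3.** *Each of the equations (6)–(9) has a Lax representation $\Lambda_t=[\hat M,\Lambda]$. Here $\hat M$ is a third order differential operator, and $\Lambda=H_2H_1^{-1}$ with explicit skew-adjoint operators $H_1,H_2$. The conserved densities $\operatorname{res}\Lambda^{k/2}$, $k$ odd, have unbounded rank.*

**Remark 1.** Equation (6) is (1). Equations (6)–(8) appear in [2] and are (10)–(12) of [1]. Equation (9) is (18) of [1] with $a=0$, $b=1$. The list in [1] is longer because the sphere is fixed there. For instance, (5) with $\lambda^2=\tilde u_{[0,0]}$ turns equation (13) of [1] into our (6).

**Remark 2.** By Theorem 2, the bound of two products in Theorem 1(i) is sharp. Some restriction is needed in (ii). Indeed, substitute $\boldsymbol u=\varphi(v^1_{[0,0]},\dots,v^m_{[0,0]})\boldsymbol v$ in $\boldsymbol u_t=\boldsymbol u_3$. For generic $\varphi$ the result is an integrable equation involving all $m$ products.

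**Remark 3.** Theorems 1 and 3 are independent of the computations in [1]. The necessity part of Theorem 2 combines Theorem 1 with the classification of [1].

## 3 Proof of the main theorems

The gradient of a conserved density of high rank is built from only two scalar operators. For $m\geqslant3$ its Hessian is therefore degenerate. We write down null vectors of this Hessian and use the flow to bring them down to the variables on which $M$ depends. The resulting identity excludes a third scalar product.

### 3.1 Operator notation

We use pseudodifferential operators $X=\sum_{i\leqslant k}x_iD^i$ over $\mathcal F$, with $\operatorname{res}X=x_{-1}$. The differential and integral parts are $X_+$ and $X_-$, and $O(D^k)$ denotes an operator of order at most $k$. The trace $\operatorname{tr}X$ is the class of $\operatorname{res}X$ modulo $D\mathcal F$. Recall that $\operatorname{tr}XY=\operatorname{tr}YX$ [14] and $\operatorname{res}X^*=-\operatorname{res}X$.

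We also use two standard facts. A differential operator that annihilates $\mathcal F$ is zero. If $fg\in D\mathcal F$ for all $g\in\mathcal F$, then $f=0$.

As in the constrained KP hierarchy [15], put
$$
A_\alpha=(\boldsymbol u,D^{-1}\circ\boldsymbol u)_\alpha=\sum_{j\geqslant0}(-1)^ju^\alpha_{[0,j]}D^{-j-1}.
$$
These operators are skew-adjoint, and
$$
u^\alpha_{[i,j]}=\operatorname{res}\big(D^iA_\alpha(-D)^j\big),\qquad(A_\alpha)_t=(MA_\alpha+A_\alpha M^*)_-.\tag{10}
$$

A *variation* is a tuple $C=(C_1,\dots,C_m)$ of skew-adjoint operators of negative order. On the sphere we also require $\operatorname{res}C_1=0$. A skew-adjoint operator is determined by its coefficients at odd powers of $D$. The coefficient of $A_\alpha$ at $D^{-2j-1}$ is $(-1)^ja_j^\alpha$ plus derivatives of lower $a_l^\alpha$. Hence each variation defines a unique evolutionary derivation $\partial_C$ with $\partial_CA_\alpha=C_\alpha$.

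Fix $d\geqslant0$ not less than the depth of any $f_i$. Call $C$ *deep* if all $C_\alpha=O(D^{-2d-3})$. This means that $\partial_C$ annihilates all functions of depth at most $d$.

The *gradient* of a density $h$ is the tuple of self-adjoint differential operators
$$
S^\alpha=\sum_j(-D)^j\,\frac{\delta h}{\delta a_j^\alpha}\,D^j .
$$
It is a $W$-valued operator whose order is twice the rank of $h$. By (10), $\partial_Ch$ equals $\operatorname{tr}(S\cdot C)$ modulo $D\mathcal F$, where $S\cdot C=\sum S^\alpha C_\alpha$. Applying $[\partial_C,\partial_B]=\partial_{\partial_CB-\partial_BC}$ to $h$ gives the symmetry of the Hessian:
$$
\operatorname{tr}(\partial_CS\cdot B)=\operatorname{tr}(\partial_BS\cdot C).\tag{11}
$$

Finally, put $\nabla=D_t-[M,\cdot\,]$. Let $\partial$ be $\nabla$ or some $\partial_C$, let $\Lambda$ be monic of order 2, and let $c_i\in\mathbb C$. The Leibniz rule gives
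$$
\partial\Lambda=\eta D^{2-s}+\dots\quad\Longrightarrow\quad\partial(\Lambda^g+c_1\Lambda^{g-1}+\dots)=g\eta D^{2g-s}+\dots.\tag{12}
$$

**Lemma 1.** *Let $T$ be a differential operator of order $k$ over $\mathcal F$. Under the substitution $\boldsymbol v=T\boldsymbol u$, a density in $\boldsymbol v$ of sufficiently large rank $N$ becomes a density in $\boldsymbol u$ of rank $N+k$.*

*Proof.* The operators $A_\alpha$ for $\boldsymbol v$ are $(TA_\alpha T^*)_-$. A variation $C$ of sufficiently negative order annihilates $T$, so it induces the variation $TCT^*$. The new gradient is therefore $T^*ST$, up to terms whose order is bounded independently of $N$. ∎

In particular, changes of sphere preserve integrability. The other equivalence transformations clearly do too.

### 3.2 Gradients of conserved densities

The next lemma adapts the usual construction of formal symmetries and formal symplectic operators [13, 2]. Put $E(X)=X_t+XM+M^*X$, so that $E(XY)=E(X)Y+X\nabla Y$.

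**Lemma 2.** *Let (2) be integrable, in $\mathbb R^n$ or on the sphere. Then $r$ is odd. There exist a self-adjoint $X_0$ of order 0 and a monic $\Lambda$ of order 2 such that*
$$
E(X_0)=0,\qquad\Lambda_t=[M,\Lambda],\qquad\Lambda^*X_0=X_0\Lambda.\tag{13}
$$
*The gradient of every conserved density has the form*
$$
S^\alpha=X_0\,b^\alpha(\Lambda)+O(D^{2d}),\tag{14}
$$
*where the $b^\alpha$ are polynomials with constant coefficients.*

*Proof.* Conservation means $\operatorname{tr}(S\cdot A_t)=0$. Apply a deep $\partial_C$ and use (10) and (11). This gives $\operatorname{tr}(E(S)\cdot C)=0$ for all deep $C$, so $E(S^\alpha)=O(D^{2d})$.

Let $X=wD^k+\dots$. For even $r$ we have $E(X)=2wD^{k+r}+\dots$, which excludes large ranks. For odd $r$,
$$
E(X)=(2f_{r-1}w-rw')D^{k+r-1}+\dots.\tag{15}
$$
Thus all $S^\alpha$ of order greater than $2d$ have leading coefficients that are constant multiples of one function $w$.

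Given $\ell$, take densities of ranks $N<\tilde N$ with $2N-2d\geqslant\ell$. Let $S$ and $\tilde S$ be components of maximal order of their gradients, scaled to have leading coefficient $w$. The operator $\Gamma=S^{-1}\tilde S$ is monic and satisfies
$$
\Gamma^*S=S\Gamma,\qquad\operatorname{ord}\nabla\Gamma\leqslant\operatorname{ord}\Gamma-\ell.
$$
Its monic root $\tilde\Lambda$ of order 2 has the same two properties, by uniqueness of the root and (12). So for each $j$ the operator $X=S\tilde\Lambda^{j-N}=wD^{2j}+\dots$ is self-adjoint, and $E(X)=O(D^{2j+r-1-\ell})$.

This last condition involves only the first $\ell$ coefficients of $X$. By (15), each of them is determined by the preceding ones up to adding a constant multiple of $w$. The admissible self-adjoint truncations thus form nonempty finite-dimensional affine spaces, one for each $\ell$. An inverse system of such spaces has a nonempty limit.

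For $j=0,1$ we obtain self-adjoint $X_j=wD^{2j}+\dots$ with $E(X_j)=0$. Then $\Lambda=X_0^{-1}X_1$ satisfies (13). Each $X_0\Lambda^j$ is self-adjoint and is annihilated by $E$. Subtracting constant multiples of these operators from $S^\alpha$ one after another gives (14). ∎

Until the end of Section 3.4 we assume the hypotheses of Theorem 1(ii). We may also assume that $m\geqslant3$ and that $M$ has a nonconstant coefficient. Let $V_\ell$ be the space of variations $C$ with $\partial_C\Lambda=O(D^{2-\ell})$.

**Lemma 3.** *(a) If $C\in V_{r+1}$, then $\partial_CM=0$.*

*(b) There are deep derivations $\partial_1,\partial_2$ such that $\partial_i\Lambda=\eta_iD^{2-s_i}+\dots$, with $\eta_i\ne0$ and $0<s_1<s_2$.*

*Proof.* (a) Put $L=\Lambda^{1/2}=D+l_0+\dots$. Then $[M,L]=L_t=O(D^0)$. Since $[gD^j+\dots,L]=-g'D^j+\dots$, successive subtraction gives $M=\sum_{i=1}^rc_iL^i+O(D^0)$ with constant $c_i$. This expresses $f_1,\dots,f_{r-1}$ through $\Lambda$.

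It remains to express $f_0$. In the divergent case $f_0=-\sum_{i=1}^{r-1}(-D)^if_i$. If $f_{r-1}=0$, then $l_0$ is constant, so $L_t=O(D^{-1})$ and the subtraction extends to $i=0$. In all three cases, therefore, the $f_i$ are differential polynomials in the coefficients of $\Lambda$ at $D^2,\dots,D^{2-r}$.

(b) Suppose the depths of the coefficients of $\Lambda$ are bounded, with maximum $e$ attained by a coefficient $f$. By the proof of (a), $e\geqslant0$ and the $f_i$ have depth at most $e$. By (13), so does $f_t$. On the other hand, with $r=2k+1$,
$$
(a^\alpha_j)_t=(-1)^k(rD+2f_{r-1})a^\alpha_{j+k}+\big(\text{terms of depth}\leqslant\max(e,j+k-1)\big).
$$
A product of nonzero differential operators is nonzero, so $f_t$ has depth $e+k$. This is a contradiction.

Hence $\Lambda$ depends on $a_j^\alpha$ for arbitrarily large $j$. Varying one such $a_j^\alpha$ with $j>d$ gives $\partial_1$. Choosing $j$ also larger than the depths of the first $s_1+1$ coefficients of $\Lambda$ gives $\partial_2$. ∎

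### 3.3 Null vectors of the Hessian

A *frame* consists of a basis of $W$ and power series $\Lambda_1,\dots,\Lambda_m$ in $\Lambda^{-1}$ with constant coefficients, such that:

- $\Lambda_1=1$, and we put $g_1=0$;
- $\Lambda_2$ is monic of order $-2g_2<0$;
- each $\Lambda_\gamma$ with $\gamma\geqslant3$ is either zero or monic of order $-2g_\gamma<-2g_2$.

Given a frame and a self-adjoint operator $\Theta$, define $C(\Theta)$ by
$$
C_1=\Lambda_2\Theta\Lambda_3^*-\Lambda_3\Theta\Lambda_2^*,\qquad C_2=\Lambda_3\Theta-\Theta\Lambda_3^*,\qquad C_3=\Theta\Lambda_2^*-\Lambda_2\Theta,\tag{16}
$$
with the other components zero. Equivalently, $C_\alpha=\sum\varepsilon_{\alpha\beta\gamma}\Lambda_\beta\Theta\Lambda_\gamma^*$. These operators are skew-adjoint, and $C(\Theta)$ is deep if $\operatorname{ord}\Theta\leqslant2g_2-2d-2$. Everything below holds, for the same frame, with the index 3 replaced by any of $4,\dots,m$.

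**Lemma 4.** *If $d$ is chosen large enough, then for every $\ell$ there is a frame such that $C(\Theta)\in V_\ell$ for all self-adjoint $\Theta$ of order at most $2g_2-2d-2$.*

*Proof.* For a conserved density of rank $N_1>d$, regard $b=(b^\alpha)$ in (14) as a $W$-valued polynomial, and discard its terms of degree at most $d$. Let $N_2$ be the highest degree whose coefficient is not proportional to the leading one. Put $N_2=d$ if there is no such degree.

*Case 1: $N_2$ is unbounded over the conserved densities.* Choose a density with $2N_2-2d\geqslant\ell$. Take the coefficients of $b$ of degrees $N_1$ and $N_2$ as the first two basis vectors. Then $b^1$ and $b^2$ are monic of degrees $N_1$ and $N_2$, and the other $b^\gamma$ have lower degree. After rescaling the other basis vectors, $\Lambda_\alpha=b^\alpha(\Lambda)/b^1(\Lambda)$ is a frame. With $X=X_0b^1(\Lambda)$ we have
$$
S^\alpha=X\Lambda_\alpha+O(D^{2d}),\qquad\Lambda_\alpha^*X=X\Lambda_\alpha.
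$$

Let $C=C(\Theta)$ be deep, and let $\partial=\partial_B$ be arbitrary. The remainder $O(D^{2d})$ does not contribute to $\operatorname{tr}(\partial S\cdot C)$. Since $\Lambda_2$ and $\Lambda_3$ commute, (16) gives $\sum\Lambda_\alpha C_\alpha=0$. Therefore
$$
\begin{aligned}
\operatorname{tr}(\partial S\cdot C)&=\operatorname{tr}\big(X(\partial\Lambda_2)C_2+X(\partial\Lambda_3)C_3\big)\\
&=\operatorname{tr}\big(\Theta X([\partial\Lambda_2,\Lambda_3]+[\Lambda_2,\partial\Lambda_3])\big)
=\operatorname{tr}\big(\Theta X\,\partial[\Lambda_2,\Lambda_3]\big)=0.
\end{aligned}
$$
As $B$ is arbitrary, (11) yields $\partial_CS=0$. Thus $\partial_CX$ and $\partial_C(X\Lambda_2)$ are $O(D^{2d})$. It follows that
$$
\operatorname{ord}\partial_C\Lambda_2\leqslant\operatorname{ord}\Lambda_2-(2N_2-2d).
$$
Since $g_2\ne0$, formula (12) gives $C\in V_\ell$.

*Case 2: $N_2$ is bounded.* Enlarge $d$ beyond the bound. Then every $b$ is a constant vector times a scalar polynomial. Choose two densities of different ranks, both at least $d+\ell$, with scalar polynomials $\beta$ and $\tilde\beta$. Choose a basis whose first two elements span a plane containing both constant vectors. Put $\Lambda_2=\Lambda^{-1}$ and $\Lambda_\gamma=0$ for $\gamma\geqslant3$.

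Now only the third component of $C=C(\Theta)$ is nonzero, while the third components of both gradients are $O(D^{2d})$. For deep $C$, (11) shows that $\partial_C$ annihilates both gradients. Applying (12) to $\tilde\beta(\Lambda)/\beta(\Lambda)$ as in Case 1 gives $C\in V_\ell$. ∎

The flow allows us to raise the order of $\Theta$.

**Lemma 5.** *Fix a frame, an even $k$ and $\ell\geqslant r+1$. Suppose that $C(\Theta)_-\in V_\ell$ for all self-adjoint $\Theta$ of order at most $k$. Then $C(\Theta)_-\in V_{\ell-r+1}$ for all self-adjoint $\Theta$ of order at most $k+2$.*

*Proof.* Write $Y^\sharp=MY+YM^*-Y_t$. If $C\in V_\ell$, then $\partial_CM=0$ by Lemma 3. So (10) gives $[\partial_C,D_t]=\partial_B$ with $B=(C^\sharp)_-$. Applying this to $\Lambda$, we get
$$
\partial_B\Lambda=[M,\partial_C\Lambda]-(\partial_C\Lambda)_t .
$$
Hence $B\in V_{\ell-r+1}$.

Since $\nabla\Lambda_\alpha=0$, we have $C(\Theta)^\sharp=C(\Theta^\sharp)$. Also, $\sharp$ preserves differential operators. Thus $C(\Theta^\sharp)_-\in V_{\ell-r+1}$ whenever $\operatorname{ord}\Theta\leqslant k$. For a self-adjoint $\Theta=\eta D^{k+3-r}+\dots$, the operator $\Theta^\sharp$ is self-adjoint and
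$$
\Theta^\sharp=(r\eta'+2f_{r-1}\eta)D^{k+2}+\dots.
$$

Now let $\Theta=\theta D^{k+2}+\dots$ be any self-adjoint operator. Consider the coefficients of $\partial_{C(\Theta)_-}\Lambda$ at powers of $D$ above $r+1-\ell$. By hypothesis they depend only on $\theta$, so they have the form $P_i(\theta)$ with differential operators $P_i$. We have just shown that $P_i\circ(rD+2f_{r-1})$ annihilates $\mathcal F$. Hence $P_i=0$. ∎

### 3.4 Proof of Theorem 1(ii)

We need an elementary way to extract leading terms from residues.

**Lemma 6.** *For $\nu=1,\dots,K$, let $P_\nu=p_\nu D^{\mu_\nu}+\dots$ and $Q_\nu=q_\nu(-D)^{\kappa_\nu}+\dots$, with $\mu_\nu+\kappa_\nu\leqslant\Delta$. Suppose that $\sum_\nu\operatorname{res}(P_\nu\,\theta D^k\,Q_\nu)=0$ for all $\theta\in\mathcal F$ and all $k\leqslant K-\Delta$. Then, for indeterminates $y,z$,*
$$
\sum_{\mu_\nu+\kappa_\nu=\Delta}p_\nu q_\nu\,y^{\mu_\nu}z^{\kappa_\nu}=0 .
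$$

*Proof.* Take $k=l-1-\Delta$ with $0\leqslant l<K$. The coefficient of $D^l\theta$ in the sum of residues is
$$
\sum_{\mu_\nu+\kappa_\nu=\Delta}(-1)^{\kappa_\nu}p_\nu q_\nu\binom{\mu_\nu}{l},
$$
and it must vanish. The binomial coefficients are polynomials in $\mu_\nu$ of degrees $0,\dots,K-1$, and $\mu_\nu$ takes at most $K$ values. By the Vandermonde determinant, the terms with each given value of $\mu_\nu$ sum to zero. ∎

Fix $d$ as in Lemma 4, and then $\partial_1,\partial_2$ as in Lemma 3. Choose $I$ such that $M$ depends only on the variables (3) with $i,j\leqslant I$. Put $K=12(I+1)^2$ and take an even $J\geqslant K+s_1+s_2$. None of these choices depends on a frame.

Apply Lemma 4 with $\ell=r+1+(r-1)(d+1+J/2)$. Then apply Lemma 5 a total of $d+1+J/2$ times. By Lemma 3(a), we obtain a frame such that $\partial_{C(\Theta)_-}M=0$ for all self-adjoint $\Theta$ of order at most $2g_2+J$.

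Let $f$ be a coefficient of $M$. Write $\partial f=\sum c^\alpha_{ij}\,\partial u^\alpha_{[i,j]}$, where $0\leqslant i,j\leqslant I$ and $c^\alpha_{ij}=c^\alpha_{ji}$. By (10),
$$
\sum_{\alpha,\beta,\gamma=1}^3\ \sum_{i,j}\varepsilon_{\alpha\beta\gamma}\,c^\alpha_{ij}\operatorname{res}\big(D^i\Lambda_\beta\,\Theta\,\Lambda_\gamma^*(-D)^j\big)=0.\tag{17}
$$
If $\Theta$ is skew-adjoint, the operators (16) are self-adjoint. Then (17) holds trivially, because $c^\alpha_{ij}$ is symmetric and $\operatorname{res}X^*=-\operatorname{res}X$. So (17) holds for every $\Theta=\theta D^k$ with $k\leqslant2g_2+J$.

Suppose that some $c^3_{ij}\neq0$. Let $\Delta$ be the largest value of $i+j-2g_\beta-2g_\gamma$ among the terms of (17) in which $\varepsilon_{\alpha\beta\gamma}c^\alpha_{ij}$, $\Lambda_\beta$ and $\Lambda_\gamma$ are nonzero. Then $\Delta\geqslant-2g_2$. Let $\hat c^\alpha$ be the sum of those monomials $c^\alpha_{ij}y^iz^j$ for which $\Delta$ is attained. The vector $\hat c=(\hat c^1,\hat c^2,\hat c^3)$ is nonzero.

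If $\Lambda_3=0$, then only $\hat c^3$ is nonzero. Lemma 6 gives $\hat c^3\,(z^{-2g_2}-y^{-2g_2})=0$, a contradiction.

If $\Lambda_3\neq0$, put
$$
G(y)=(1,\ y^{-2g_2},\ y^{-2g_3}),\qquad\dot G(y)=(0,\ g_2y^{-2g_2},\ g_3y^{-2g_3}).
$$
Lemma 6 gives
$$
\det\big(\hat c,G(y),G(z)\big)=0.\tag{18}
$$

Next apply $\partial_a$, $a=1,2$, to (17), and subtract (17) with $\theta$ replaced by $\partial_a\theta$. The $c^\alpha_{ij}$ have depth at most $d$, so $\partial_a$ acts only on $\Lambda_\beta$ and $\Lambda_\gamma^*$. By (12),
$$
\partial_a\Lambda_\beta=-g_\beta\eta_aD^{-2g_\beta-s_a}+\dots.
$$
The new identity has at most $K$ terms. By the choice of $J$, Lemma 6 applies with $\Delta-s_a$ in place of $\Delta$. It gives
$$
y^{-s_a}\det\big(\hat c,\dot G(y),G(z)\big)+z^{-s_a}\det\big(\hat c,G(y),\dot G(z)\big)=0,\qquad a=1,2.\tag{19}
$$
Since $s_1\ne s_2$, both determinants in (19) vanish.

The vectors $G(y),\dot G(y),G(z)$ are linearly independent over $\mathcal F(y,z)$. Indeed, the first two are independent and do not involve $z$, while the entries of the third are distinct powers of $z$. So (18) and the first determinant in (19) force $\hat c$ to be a multiple of $G(z)$. The vectors $G(z),\dot G(z),G(y)$ are independent for the same reason, so the second determinant forces $\hat c=0$. This is again a contradiction.

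Thus $f$ does not involve the third product. The same argument, with the same frame, applies to every coefficient of $M$ and every index $\gamma\geqslant3$. ∎

### 3.5 Proof of Theorem 1(i)

Let $\boldsymbol u$ be unconstrained, and put $\lambda^2=(\boldsymbol u,\boldsymbol u)_1$. Define $M^\circ[\boldsymbol u]$ as the operator $\lambda M[\boldsymbol u/\lambda]\lambda^{-1}$ with its term of order zero deleted.

For any scalar function $\varphi$, the operators $M^\circ[\varphi\boldsymbol u]$ and $\varphi M^\circ[\boldsymbol u]\varphi^{-1}$ differ only in order zero. Hence, if $\boldsymbol u_t=M^\circ\boldsymbol u$, the vector $\boldsymbol v=\boldsymbol u/(\boldsymbol u,\boldsymbol u)_*^{1/2}$ satisfies
$$
\boldsymbol v_t=M^\circ[\boldsymbol v]\boldsymbol v-\big(\boldsymbol v,M^\circ[\boldsymbol v]\boldsymbol v\big)_*\,\boldsymbol v.\tag{20}
$$
The last term is fixed by the constraint $(\boldsymbol v,\boldsymbol v)_*=1$. For $(\cdot,\cdot)_*=(\cdot,\cdot)_1$ this is the given equation. For any other product it is the given equation after a change of sphere.

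By Lemma 1, the equation $\boldsymbol u_t=M^\circ\boldsymbol u$ is integrable. It has $f_0=0$, so by part (ii), $r$ is odd and $M^\circ$ involves at most two products. It remains to take one of them as $(\cdot,\cdot)_*$ in (20). ∎

### 3.6 Proof of Theorem 2

The integrability conditions of [1] say that the canonical densities $\rho_k$ are conserved and that the $\rho_{2k}$ are total derivatives. They follow from the existence of operators $\Lambda$ and $X_0$ satisfying (13), see [2]. The densities and their fluxes are computed recursively from $M$, so they involve only the products that $M$ involves.

We use Theorem 1 and Remark 2 of [1]:

> For $m=2$, an anisotropic equation of the form in Theorem 2 that satisfies these conditions is one of the equations (10)–(20) of [1], up to a Galilean transformation and a change $\langle\cdot,\cdot\rangle\to c_1\langle\cdot,\cdot\rangle+c_2(\cdot,\cdot)$.

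We need only the coefficient $f_2$ of these equations. It is independent of $\langle\cdot,\cdot\rangle$ exactly for (10)–(12) of [1] and for (18) of [1] with $a=0$. In the last case a scaling of $\langle\cdot,\cdot\rangle$ makes $b=1$. These four equations are our (6)–(9).

In the remaining cases $f_2=-\frac32D\ln F$. With $\xi=\tilde u_{[0,0]}\tilde u_{[1,1]}-\tilde u_{[0,1]}^2$, the function $F$ is as follows.

| Equations of [1] | $F$ |
|---|---|
| (13), (14), (15) | $\tilde u_{[0,0]}$ |
| (18), $a\neq0$ | $a\tilde u_{[0,0]}+b$ |
| (16), (17), (19) | $\xi/\tilde u_{[0,0]}$ |
| (20) | $\tilde u_{[0,0]}+(\tilde u_{[0,0]}^2-\xi)^{1/2}$ |

*Necessity.* Take an integrable equation that is not equivalent to an isotropic one. By Theorem 1 we may assume that it involves two products. By Lemma 2 it then belongs to the list of [1].

If it occurs in the table, change the sphere. Use $(\cdot,\cdot)_*=a\langle\cdot,\cdot\rangle+b(\cdot,\cdot)$ in the second row and $(\cdot,\cdot)_*=\langle\cdot,\cdot\rangle$ in the others. By (5), $F$ is replaced by $F/\lambda^2$. In the four rows this equals
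$$
1,\qquad1,\qquad(\boldsymbol v_1,\boldsymbol v_1)_*,\qquad1+\sqrt{1-(\boldsymbol v_1,\boldsymbol v_1)_*}.
$$
So the new $f_2$ involves only the product that defines the new sphere. The new equation is again integrable and anisotropic. A second application of [1] shows that it is one of (6)–(9).

*Inequivalence.* In (6)–(9) we have $f_2=-\frac32D\ln F$ with $F=1$ or $F=u_{[1,1]}$. Change the sphere using a product not proportional to $(\cdot,\cdot)$. Then $\lambda^{-2}=(\boldsymbol v,\boldsymbol v)$, and the new $f_2$ is a nonconstant function of the $(\boldsymbol v_i,\boldsymbol v_j)$. This product no longer defines the sphere, so the new equation is neither isotropic nor one of (6)–(9).

The other equivalence transformations preserve the presence of a second product. They also preserve the following distinctions:

- $f_2=0$ in (6) and (9), but not in (7) and (8);
- $f_1$ contains second order variables in (9), but not in (6);
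- $f_1$ is affine in the $\tilde u_{[i,j]}$ in (7), but not in (8).

Sufficiency follows from Theorem 3. ∎

## 4 Lax representations

We now prove Theorem 3. Suppose that two nonzero operators $H_1,H_2$ satisfy
$$
H_t=MH+HM^*.\tag{21}
$$
Then $\Lambda=H_2H_1^{-1}$ satisfies $\Lambda_t=[M,\Lambda]$. Below, $\Lambda$ is monic of order 2, so the functions $h_k=\operatorname{res}\Lambda^{k/2}$ are conserved densities.

Let $r=3$. Let $\varphi_i$ be scalar solutions of $\varphi_t=M\varphi$, and let $Y=\sum c_{ij}\varphi_iD^{-1}\varphi_j$ with a constant symmetric matrix $(c_{ij})$. Put $a=\operatorname{res}Y$. Then
$$
(MY)_+=aD^2+\big(\tfrac52a'+f_2a\big)D+O(D^0).
$$
Since $Y_t=(MY+YM^*)_-$ and $YM^*=-(MY)^*$, we obtain
$$
Y_t-MY-YM^*=-(pD+Dp),\qquad p=\tfrac32a'+f_2a.\tag{22}
$$
We write $A$ and $\tilde A$ for the operators $A_\alpha$ of the two products.

**Equation (6).** By (22), $H_1=A$ satisfies (21). When $f_2=0$,
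$$
MD+DM^*=(f_0-f_1')D+D(f_0-f_1').
$$
Here $f_0-f_1'=-\frac32\tilde u_{[0,0]}'$, so by (22) the operator $H_2=D+\tilde A$ also satisfies (21). This is a scalar counterpart of the Lax pair of [3].

**Equation (8).** Here $f_0=0$, so the constant 1 solves $\varphi_t=M\varphi$. We claim that $q$ does too. Put $\omega=u_{[1,2]}/u_{[1,1]}$, so that $f_2=-3\omega$, and define
$$
\mathcal B(g)=3g'+2f_2g=3u_{[1,1]}\,\big(g/u_{[1,1]}\big)'.
$$
Direct differentiation gives
$$
\begin{aligned}
(D_t-M)\tilde u_{[0,0]}&=-\mathcal B(\tilde u_{[1,1]}),\\
(D_t-M)u_{[1,1]}&=-\mathcal B(u_{[2,2]})+f_2'u_{[1,1]}'+2f_1'u_{[1,1]},\\
(D_t-M)q^2&=-\mathcal B(q_x^2)+2q(q_t-Mq).
\end{aligned}
$$
We have $q^2=u_{[1,1]}+\tilde u_{[0,0]}$ and $f_2'u_{[1,1]}'=-3(\omega^2)'u_{[1,1]}$. Therefore
$$
2q(q_t-Mq)=u_{[1,1]}\,D\left(2f_1-3\omega^2-3\,\frac{u_{[2,2]}+\tilde u_{[1,1]}-q_x^2}{u_{[1,1]}}\right)=0.
$$
Now put
$$
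H_1=A-D^{-1}=-u_{[1,1]}D^{-3}+\dots,\qquad H_2=\tilde A-qD^{-1}q=-u_{[1,1]}D^{-1}+\dots.
$$
Their residues are $0$ and $-u_{[1,1]}$. In both cases $p=0$ in (22), so both operators satisfy (21). We have not found this Lax representation in the literature.

**Ranks of the densities.** For (6) and (8), let $C$ be a deep variation of $\tilde A$ alone. Then $\partial_CH_1=0$ and $\partial_CH_2=C$. Hence, modulo total derivatives,
$$
\partial_Ch_k=\tfrac k2\operatorname{tr}\big(H_1^{-1}\Lambda^{k/2-1}C\big).
$$
For odd $k$ the operator $H_1^{-1}\Lambda^{k/2-1}$ has even order, namely $k-1$ for (6) and $k+1$ for (8). Its self-adjoint part has the same order. For large odd $k$, the rank of $h_k$ is therefore at least $(k-1)/2$.

The two remaining equations reduce to (6) by first order substitutions. Substitutions of this kind were constructed in [8], and the vector used below for (9) occurs in [9] as a characteristic integral. We claim no novelty for these two substitutions, but verify them for completeness.

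**Equation (7).** Since $f_0=0$, the vector $\boldsymbol u_1$ evolves by the differential operator $DMD^{-1}$. Let $\omega$ be as above. The unit vector $\boldsymbol v=\boldsymbol u_1/u_{[1,1]}^{1/2}$ then satisfies $\boldsymbol v_t=\boldsymbol v_3+\hat f_1\boldsymbol v_1+\hat f_0\boldsymbol v$, with $\hat f_1=f_1-3\omega^2$. We have
$$
v_{[1,1]}=\frac{u_{[2,2]}}{u_{[1,1]}}-\omega^2,\qquad\tilde v_{[0,0]}=\frac{\tilde u_{[1,1]}}{u_{[1,1]}},
$$
so $\hat f_1=\frac32(v_{[1,1]}+\tilde v_{[0,0]})$. The constraint $v_{[0,0]}=1$ forces $\hat f_0=3v_{[1,2]}$. Thus $\boldsymbol v$ satisfies (6).

**Equation (9).** Put
$$
\boldsymbol v=\boldsymbol u_1-\tau\boldsymbol u,\qquad\tau=(\tilde u_{[0,1]}-\sigma)/\tilde u_{[0,0]}.
$$
Then $\langle\boldsymbol v,\boldsymbol v\rangle=1$, $\langle\boldsymbol v,\boldsymbol u\rangle=\sigma$ and $v_{[0,0]}=u_{[1,1]}+\tau^2$. Dividing $(D-\tau)M-\tau_t$ on the right by $D-\tau$ gives
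$$
\boldsymbol v_t=\boldsymbol v_3+\hat f_1\boldsymbol v_1+\hat f_0\boldsymbol v+R\boldsymbol u,\qquad\hat f_1=f_1+3\tau',\qquad\hat f_0=f_0+\hat f_1'+3\tau\tau',
$$
with a scalar remainder $R$.

Let $\chi=\tau'+\tau^2$. Then $\boldsymbol u_2=\boldsymbol v_1+\tau\boldsymbol v+\chi\boldsymbol u$ and $\langle\boldsymbol v_1,\boldsymbol u\rangle=\sigma'-1-\tau\sigma$. Hence
$$
\tilde u_{[0,2]}+1=\sigma'+\chi\tilde u_{[0,0]},\qquad
\tilde u_{[2,2]}=\tilde v_{[1,1]}+\tau^2+\chi^2\tilde u_{[0,0]}+2\chi(\sigma'-1).
$$
Substitution in (9) gives $\hat f_1=\frac32(\tilde v_{[1,1]}-v_{[0,0]})$, and then $\hat f_0=3\tilde v_{[1,2]}$. The identity $\langle\boldsymbol v,\boldsymbol v_t\rangle=0$ now reads $R\sigma=0$, so $R=0$. Thus $\boldsymbol v$ satisfies (6) on the sphere $\langle\boldsymbol v,\boldsymbol v\rangle=1$, with second product $-(\cdot,\cdot)$.

For (7) and (9), take $\hat M,H_1,H_2$ to be the operators of (6) evaluated at $\boldsymbol v$. The densities $h_k$ of (6) are polynomial, so they pull back to conserved densities. Their ranks remain unbounded by Lemma 1. This proves Theorem 3. ∎

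## 5 Concluding remarks

For $m=2$, the necessity argument of Section 3.6 needs only the canonical conditions of [1], since a change of sphere merely adds a total derivative to $\rho_0$. By Theorem 3, those conditions are therefore sufficient for integrability of the equations in [1] that are not equivalent to isotropic ones. For $m\geqslant3$ our proof uses conserved densities of unbounded rank, and we have not shown that the canonical conditions alone produce them.

Theorem 1 reduces the classification on the sphere in orders $5,7,\dots$ to the case of two scalar products. It does not cover equations with a nonconstant leading coefficient, or equations that have higher symmetries but no higher conservation laws.
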